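\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimal Regret for Manipulation-Resistant Reputation Systems,\\
and Its Computational Price}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Christiano's model of reputation, $N$ users decide over $T$ rounds whether to
accept proposed interactions. Every set $H$ of honest users should earn almost as
much as if it had dealt only with its own members. Christiano gave a polynomial
time protocol with regret $O(N^{1/3}T^{2/3})$. He asked whether this can be lowered
to $O(\sqrt{NT})$, and whether $T$ can be replaced by the number $T_H$ of rounds
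that involve $H$.

We give an exponential time protocol with the optimal regret $O(\sqrt{NT_H})$, and
a polynomial time protocol with regret
$O(\min\{N^{1/3}T_H^{2/3},N^{3/4}T_H^{1/2}\})$. If users have at most $k$ rounds
each, we achieve regret $O(\min\{k^{2/3},N^{1/4}k^{1/2}\}\ln(eN/|H|))$ per honest
user in polynomial time. Under the planted clique conjecture this last bound is
optimal up to a factor $N^{o(1)}$, whenever $k$ is a power of $N$. Under a
conjecture of Feldman, Perkins and Vempala, regret $O(\sqrt{NT})$ is impossible in
polynomial time. Both lower bounds let payoffs depend on earlier interactions.
\end{abstract}

\section{Introduction}

A reputation system lets strangers learn from each other's experience. Some of the
reported experience is false, and gathering true experience is costly, since the
only way to evaluate an interaction is to take part in it. How much must honest
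users lose before they find each other?

Christiano \cite{rep} showed that the loss is sublinear even when most users
collude against them. With $k$ interactions per user, his protocol loses
$O(k^{2/3})$ for each member of the community, honest or not, while his lower bound
is $\Omega(k^{1/2})$. He expected the lower bound to be the truth.

We show that the answer depends on running time. Without a time limit the exponent
is $1/2$. In polynomial time we can charge the loss to the honest users alone, so
that the number of manipulators enters only through a logarithm. For this guarantee
the exponent $2/3$ is optimal unless small planted cliques can be detected
efficiently. Under a second hardness assumption, even the original, weaker
guarantee cannot be met efficiently with an exponent below $3/5$.

\subsection{Motivating example}

In the favor game of \cite{rep}, a random user can pay $1$ to give another random
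user a noisy benefit, bounded by $\rho$, with mean $1+\epsilon$. Suppose a fraction
$\alpha$ of the users are honest. Over $kN$ rounds, favors among themselves would
earn them about $\alpha\epsilon k$ each.

The protocol of \cite{rep} falls short of this by $O(\rho k^{2/3}/\alpha)$ per
honest user. Ours falls short by $O(\rho k^{2/3}\ln(e/\alpha))$, or by
$O(\rho k^{1/2}\ln(e/\alpha))$ in exponential time. Up to logarithms, the number of
interactions after which cooperation is guaranteed to pay drops from
$(\rho/\epsilon)^3\alpha^{-6}$ to $(\rho/\epsilon)^3\alpha^{-3}$ and
$(\rho/\epsilon)^2\alpha^{-2}$ respectively.

\section{The model}

We use the model of \cite{rep}. There are $N$ users and $T$ rounds. In each round
nature announces two distinct users $(a,b)$ and secretly picks payoffs
$p_0,p_1\in[-\rho,\rho]$. If both users agree to interact, then $a$ receives and
sees $p_0$, and $b$ receives and sees $p_1$. Otherwise they receive $0$ and see
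nothing. Nature's choices may depend on earlier rounds. Users have verifiable
identities, a broadcast channel, and a random beacon whose coins cannot be
predicted.

A set $H$ of users is \emph{honest} if its members follow the protocol. The others
may behave arbitrarily, and the protocol does not know $H$. Let $p(H)$ be the total
earnings of $H$. Let $\OPT(H)$ be the sum of $p_0+p_1$, as chosen by nature, over
the rounds with $a,b\in H$. Define
\[
\Reg(H)=\E[\OPT(H)-p(H)],\qquad
T_H=\E\bigl[\#\{\text{rounds with $a\in H$ or $b\in H$}\}\bigr].
\]
Some restriction on the payoffs is needed. We treat the same three settings as
\cite{rep}, and the protocol knows which one applies.
\begin{enumerate}
\item \emph{Transfers.} At the end of a round either participant may pay the other.
Payments count toward earnings.
\item \emph{Collaborative filtering.} Always $p_1=0$. We call $b$ a
\emph{resource}. The set $H$ may contain resources, and an honest resource always
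agrees to interact.
\item \emph{Ex ante symmetry.} If $a,b\in H$, then $p_0$ and $p_1$ have the same
expectation given the pair and the past.
\end{enumerate}

\section{The results}

The main theorem of \cite{rep} gives $\Reg(H)=O(\rho N^{1/3}T^{2/3})$ in polynomial
time. We strengthen it as follows.

\begin{theorem}\label{thm:poly}
In each of the three settings:
\begin{enumerate}
\item[(a)] There is a randomized polynomial time protocol such that, for every $T$
and every honest $H$,
\[
\Reg(H)=O\bigl(\rho\min\{N^{1/3}T_H^{2/3},\ N^{3/4}T_H^{1/2}\}\bigr).
\]
\item[(b)] There is a randomized polynomial time protocol which, given $k\ge1$,
guarantees for every nonempty honest $H$ with $T_H\le k|H|$ that
\[
\frac{\Reg(H)}{|H|}
=O\Bigl(\rho\min\{k^{2/3},\ N^{1/4}k^{1/2}\}\ln\frac{eN}{|H|}\Bigr).
\]
\end{enumerate}
\end{theorem}

In (a), rounds staged among dishonest users cost nothing. Even when $T_H=T$, the
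bound improves on \cite{rep} once $T\gg N^{5/2}$.

\begin{theorem}\label{thm:exp}
With time $2^N\mathrm{poly}(N,T)$, the bounds in Theorem~\ref{thm:poly} improve to
$O(\rho\sqrt{NT_H})$ in (a) and $O(\rho\sqrt{k}\ln(eN/|H|))$ in (b).
\end{theorem}

The first of these bounds matches the lower bound $\Omega(\rho\sqrt{NT})$ of
\cite{rep} for $T\ge N$. So the minimax regret is $\Theta(\rho\sqrt{NT})$.

One would like to have the bounds of Theorem~\ref{thm:exp} in polynomial time. We
show that this would contradict each of two established conjectures.

\begin{conjecture}[Planted clique; see \cite{aclr}]\label{conj:pc}
Fix $\epsilon>0$. No randomized polynomial time test distinguishes, with success
probability $4/5$, between $G(n,1/2)$ and $G(n,1/2)$ with a clique planted on
$\lceil n^{1/2-\epsilon}\rceil$ random vertices.
\end{conjecture}

For the second, a \emph{clause} is a tuple of a fixed number of literals on
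distinct variables out of $n$. Let $Q$ be a distribution on sign vectors of that
length. Given an assignment, a \emph{planted} clause has uniformly random
variables, and its literals are signed so that their values are drawn from $Q$ with
probability $1/2$ and are uniform otherwise.

\begin{conjecture}[Feldman, Perkins and Vempala \cite{fpv}, at noise rate $1/2$]
\label{conj:fpv}
Fix $Q$, and suppose that any product of at least one and fewer than $t$
coordinates has mean zero under $Q$. A randomized polynomial time test that
distinguishes, with success probability $2/3$, uniformly random clauses from clauses
planted for an unknown assignment needs $\widetilde\Omega(n^{t/2})$ clauses.
\end{conjecture}

The next two theorems are stated for collaborative filtering with $\rho=1$. Their
proofs also apply when $p_0=p_1$, with different constants.

\begin{theorem}\label{thm:pc}
Assume Conjecture~\ref{conj:pc}.
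\begin{enumerate}
\item[(a)] Fix $c,\delta>0$ and let $k=\lceil N^c\rceil$. Even if nobody has more
than $k$ rounds, no polynomial time protocol guarantees, for all large $N$ and all
$H$,
\[
\Reg(H)\le |H|\,N^{-\delta}\min\{k^{2/3},\ N^{1/4}k^{1/2}\}.
\]
\item[(b)] For $\nu<2-\sqrt2\approx0.586$, no polynomial time protocol guarantees
$\Reg(H)=O(N^{1-\nu}T_H^\nu)$ for all $H$.
\end{enumerate}
\end{theorem}

Thus both branches of the minimum in Theorem~\ref{thm:poly}(b) are optimal.
Theorem~\ref{thm:pc} uses small honest sets, so it leaves room for a bound
$O(\sqrt{NT})$ that ignores the size and activity of $H$. The last theorem excludes
that too.

\begin{theorem}\label{thm:fpv}
Assume Conjecture~\ref{conj:fpv}. For $\nu<3/5$, no polynomial time protocol
guarantees $\Reg(H)=O(N^{1-\nu}T^\nu)$ for all $H$.
\end{theorem}

In both lower bounds, nature sets the payoff of a pair to zero after that pair has
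interacted enough. We prove no computational lower bound for payoffs fixed in
advance. We also do not close the gap between $3/5$ and $2/3$ left by
Theorem~\ref{thm:fpv}.

\section{The protocol}

As in \cite{rep}, every honest user simulates the same central planner, who picks
the probability $s$ of each interaction. From now on $\rho=1$.

\subsection{Outline of the central planner's algorithm}

Suppose the planner has a distribution over candidate honest sets, and let $X_{ab}$
be the probability that both $a$ and $b$ are in the set. In collaborative filtering
the average candidate has regret $p_0(X_{ab}-sX_{aa})$ in the current round. The
choice $s=X_{ab}/X_{aa}$ makes this zero whatever the payoff is. A ratio of this
kind is the steady state of the update rule in \cite{rep}, and we play it directly.
Three further steps are needed.

\begin{itemize}
\item \emph{Control the variance.} Payoff estimates have variance about $1/s$. For
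exponential weights over all sets this is offset by a factor $X_{ab}$, which leads
to Theorem~\ref{thm:exp}. For the semidefinite relaxation, an entrywise penalty
recovers this offset at the cost of a factor $\sqrt N$.
\item \emph{Charge only the participants.} The learning cost of a round must be
proportional to $X_{aa}+X_{bb}$, so that it can be charged to the candidates that
contain a participant. We obtain this by averaging the regularizer
$\ln\det(I+X/\tau)$ over $\tau\in(0,1]$.
\item \emph{Adapt to activity.} We group rounds by the experience of the less
experienced participant and run one planner for each group. This removes the need
to know $T_H$.
\end{itemize}

\subsection{Protocol for \emph{ex ante} symmetric interactions}

Under ex ante symmetry, $\beta_0p_0+\beta_1p_1$ has the same expectation as
$p_0+p_1$ for any weights that sum to $2$ and are chosen in advance. The planner
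takes $\beta_0,\beta_1$ proportional to $X_{aa},X_{bb}$. One value of $s$ then
cancels the contributions of both payoffs to the average regret. These weights play
the role of wealth in \cite{rep}, and no separate currency is needed.

\subsection{Outline of the lower bounds}

Let nature repeatedly offer each edge of a signed graph until it is accepted. If
the signs are random, accepting is costly, and a good protocol rejects most edges.
If some set $H$ spans many edges, all positive, then rejecting those edges is far
more costly. So the protocol's behavior distinguishes the two cases. For
Theorem~\ref{thm:pc} the set $H$ is a planted clique. For Theorem~\ref{thm:fpv} it
must span many more than $N$ edges, and we build such a graph from planted clauses.

\section{Related work}

\textbf{Manipulation-resistant learning:} The closest work is \cite{rep}, which
builds on Awerbuch and Kleinberg \cite{ccl} and poses the questions studied here.
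Christiano \cite{experts} later obtained square-root bounds for collaborative
prediction with expert advice under full feedback, including bounds in terms of the
honest users' rounds. That paper lists avoiding $T^{2/3}$ under bandit feedback as
open. We borrow three ideas from it: a specialist for each set of users, a penalty
for being awake, and a mixture over the unknown honest fraction. The conference
version of \cite{rep} and the dissertation \cite{thesis} develop the subject
further, the latter also for contextual bandits and social graphs. Our quantitative
comparisons are with the two arXiv papers, and we have not checked for overlap with
the bounds in those later texts.

\textbf{Online learning:} Seeing a payoff only upon acceptance is apple tasting
\cite{apple}. Our exponential time planner combines specialists \cite{fssw} with
importance weighting \cite{exp4}, both standard. The polynomial time planner
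descends from online matrix prediction \cite{hks} and online local learning
\cite{oll}. Bounding the curvature of the log determinant through its Hessian is
due to Awasthi, Charikar, Lai and Risteski \cite{aclr}. Our averaged log
determinant is the Bose--Einstein entropy of the spectrum.

\textbf{Computational lower bounds:} Planted clique was used in \cite{aclr} to
determine how efficient local learning depends on the number of labels, and its
hypergraph version is used in \cite{abh} for tracking experts. Our gap has a
different source, namely the cost of observing payoffs. Deriving hardness of
improper learning from random constraint satisfaction goes back to Daniely, Linial
and Shalev-Shwartz \cite{dls}. Conjecture~\ref{conj:fpv} is supported by
statistical query bounds \cite{fpv} and by sum-of-squares bounds for refutation
\cite{kmow}. It concerns random clauses, unlike the easy instances on specially
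constructed expanders in \cite{blrs}.

\section{Appendix: The central planner's algorithm}\label{sec:planner}

In each of its rounds the planner receives a pair $(a,b)$ and announces a
probability $s$ and weights $\beta_0,\beta_1\ge0$. An adversary fixes
\emph{reports} $q_0,q_1\in[-1,1]$. A fresh coin $\omega\in\{0,1\}$ with mean $s$ is
tossed, and the reports are revealed if $\omega=1$. In the \emph{one-sided} game
$q_1=0$ and $\beta=(1,0)$. In the \emph{two-sided} game $\beta_0+\beta_1=2$. The
number of rounds is bounded but may be chosen adaptively.

\subsection{The algorithm}

The planner has an exploration rate $\gamma\in(0,1]$. Let
\[
\K=\{X\in\mathbb R^{N\times N}: X\succeq0,\ \
0\le X_{uv}\le X_{uu}\le1\text{ for all }u,v\}.
\]
For every set $S$ of users, $\K$ contains $X^S=\ind_S\ind_S^{\mathsf T}$. Given a
linear functional $G$ on matrices and an integer $1\le L\le\lceil\ln(eN)\rceil$, we
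define a potential $\Psi_L(G)$ and a point $X_L(G)\in\K$ in one of two ways.

\emph{Exponential version.} Let $\Psi_L(G)=\ln\sum_S\exp(G(X^S)-L|S|)$. Let
$X_L(G)$ be the average of the $X^S$, weighted by the terms of this sum. Put
$\theta=1$.

\emph{Polynomial version.} Let $\theta_0=N^{-1/2}$ and
$\theta=\max\{\gamma,\theta_0\}$. For $x,y\ge0$ define
\[
\phi(x,y)=
\begin{cases}
\theta_0\bigl(x\ln\frac{x}{\theta_0y}-x+\theta_0y\bigr)&\text{if }x<\theta_0y,\\
0&\text{otherwise.}
\end{cases}
\]
This function is continuous and convex, and $0\le\phi(x,y)\le\theta_0^2y$. Put
\[
R(X)=-\int_0^1\ln\det(I+X/\tau)\,d\tau+\sum_{u<v}\phi(X_{uv},X_{uu}+X_{vv}).
\]
Let $\Psi_L(G)$ be the maximum of $G(X)-L\tr X-R(X)$ over $\K$, and let $X_L(G)$ be
the maximizer.

In both versions let
\[
\Phi(G)=\sum_L\exp\bigl(\Psi_L(G)-3Ne^{-L}\bigr),
\]
and let $\bar X$ be the average of the $X_L(G)$, weighted by the terms of this sum.
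Set $K=144$ and $\eta=\gamma\theta/(33K)$. For the current pair write
$d(X)=X_{aa}+X_{bb}$. Starting from $G=0$, the planner repeats these steps.
\begin{itemize}
\item In the one-sided game set $s_*=\bar X_{ab}/\bar X_{aa}$. In the two-sided
game set $s_*=2\bar X_{ab}/d(\bar X)$ and
$\beta=(2\bar X_{aa},2\bar X_{bb})/d(\bar X)$. If the denominator vanishes, take
$s_*=0$ and, in the two-sided game, $\beta=(1,1)$.
\item Announce $s=\max\{s_*,\gamma\}$ and $\beta$.
\item Replace $G$ by $G+\eta g$, where
\[
g(X)=\frac{\omega}{s}\Bigl[q_0(\beta_0X_{ab}-sX_{aa})
+q_1(\beta_1X_{ab}-sX_{bb})\Bigr]-2\gamma\,d(X).
\]
\end{itemize}

\subsection{Analysis}

Let $\Lambda(h)=h\ln(eN/h)$, with $\Lambda(0)=0$. This function is concave and
increasing on $[0,N]$.

\begin{lemma}\label{lem:range}
We have $\Phi(0)\le12$. For every $G$ and every nonempty $S$,
$G(X^S)\le\ln\Phi(G)+5\Lambda(|S|)$.
\end{lemma}
\begin{proof}
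In the exponential version $\Psi_L(0)=N\ln(1+e^{-L})$. In the polynomial version,
drop the nonnegative terms $\phi$. Each eigenvalue $\lambda$ of $X$ then contributes
\[
(1+\lambda)\ln(1+\lambda)-\lambda\ln\lambda-L\lambda\le-\ln(1-e^{-L})\le2e^{-L}
\]
to the objective. In both cases $\Psi_L(0)\le2Ne^{-L}$, so
$\Phi(0)\le\sum_L\exp(-Ne^{-L})\le\sum_Le^L/N\le12$.

The terms $\phi$ sum to at most $\theta_0^2N\tr X=\tr X$. So in both versions
$\Psi_L(G)\ge G(X^S)-(L+1)|S|$. Now keep only the term
$L=\lceil\ln(eN/|S|)\rceil$ of $\Phi(G)$, for which $Ne^{-L}\le|S|/e$.
\end{proof}

We track three linear forms, which are nonnegative on $\K$ and have sum at most $5$:
\[
f_1(X)=X_{ab}+\gamma\,d(X),\qquad f_2(X)=X_{aa},\qquad f_3(X)=X_{bb}.
\]

\begin{lemma}\label{lem:curv}
Consider the polynomial version. Let $Y$ be an interior point of a segment in $\K$
with direction $Z$, and let $D$ be the second derivative of $R$ along $Z$ at $Y$.
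Wherever $D$ exists,
\[
\theta f_i(Z)^2\le12f_i(Y)\,D\qquad(i=1,2,3).
\]
\end{lemma}
\begin{proof}
On the open segment the kernel of $Y$ is constant, and each entry is either
positive throughout or zero throughout. So $R$ is continuously differentiable and
piecewise twice differentiable there. Every term of $R$ is convex, so $D$ is at
least the contribution of any one term.

Write $M_\tau=Y+\tau I$. The integral contributes
$\int_0^1\|M_\tau^{-1/2}ZM_\tau^{-1/2}\|_F^2\,d\tau$. By Cauchy--Schwarz,
\[
Z_{uv}^2\le(M_\tau)_{uu}(M_\tau)_{vv}\,\|M_\tau^{-1/2}ZM_\tau^{-1/2}\|_F^2 .
\]
For $0<y\le1$ we have $\int_0^1(y+\tau)^{-2}d\tau\ge1/(2y)$. Hence, for all $u,v$,
\begin{equation}\label{eq:entry}
Z_{uv}^2\le2\max\{Y_{uu},Y_{vv}\}\,D .
\end{equation}
This proves the cases $i=2,3$. It also gives $d(Z)^2\le4d(Y)D$ and
$f_1(Z)^2\le12d(Y)D$, which proves the case $i=1$ if $f_1(Y)\ge\theta d(Y)$.

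Otherwise $\theta=\theta_0$ and $\sigma:=Y_{ab}/d(Y)<\theta_0$. Differentiating the
term $\phi$ for the pair $\{a,b\}$ twice gives
$\theta(Z_{ab}-\sigma d(Z))^2\le Y_{ab}D$. Now
\[
f_1(Z)=(Z_{ab}-\sigma d(Z))+(\sigma+\gamma)d(Z),\qquad
\sigma+\gamma=f_1(Y)/d(Y)<1 .
\]
Therefore
$\theta f_1(Z)^2\le2Y_{ab}D+8(\sigma+\gamma)^2d(Y)D\le10f_1(Y)D$.
\end{proof}

\begin{lemma}\label{lem:step}
In either version, if $F=\sum_ic_if_i$ with all $|c_i|\le\theta/K$, then
\[
\frac{\Phi(G+F)}{\Phi(G)}\le1+F(\bar X)+\frac K\theta\sum_ic_i^2f_i(\bar X).
\]
\end{lemma}
\begin{proof}
The right side is affine in $\bar X$. So it suffices to prove the same bound for
$\exp(\Psi_L(G+F)-\Psi_L(G))$, with $X=X_L(G)$ in place of $\bar X$. We use
$e^x\le1+x+x^2$ for $|x|\le1$, and the bound
$(\sum_i|c_i|f_i)^2\le5\sum_ic_i^2f_i$ on $\K$. In the exponential version the
quantity to be bounded is the weighted average of $e^{F(X^S)}$, and these two
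inequalities suffice.

In the polynomial version take any $X+Z\in\K$, and put $l_i=f_i(X)$ and
$z_i=f_i(Z)$. Let $D(u)$ be the second derivative of $R$ along $Z$ at $X+uZ$. Since
$X$ is the maximizer, the objective for $G$ at $X+Z$ lies below $\Psi_L(G)$ by at
least
\[
\int_0^1(1-u)D(u)\,du\ \ge\ \max_i\frac{\theta z_i^2}{24(l_i+|z_i|)}
\ \ge\ \frac\theta{72}\sum_i\frac{z_i^2}{l_i+|z_i|},
\]
by Lemma~\ref{lem:curv}. The expression
$c_iz_i-\frac\theta{72}z_i^2/(l_i+|z_i|)$ is nonpositive when $|z_i|\ge l_i$,
because $|c_i|\le\theta/144$. When $|z_i|<l_i$ it is at most
$c_iz_i-\theta z_i^2/(144l_i)\le36c_i^2l_i/\theta$. Consequently
\[
\Psi_L(G+F)-\Psi_L(G)\le\Delta:=F(X)+\frac{36}\theta\sum_ic_i^2l_i .
\]
Finally $|\Delta|\le2\sum_i|c_i|l_i\le1$, so
$e^\Delta\le1+\Delta+20\sum_ic_i^2l_i$.
\end{proof}

\begin{lemma}\label{lem:super}
The process $\Phi(G)$ is a supermartingale.
\end{lemma}
\begin{proof}
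Condition on everything before the coin $\omega$. We have $g=\sum_ic_if_i$ with
\[
c_1=\frac\omega s(\beta_0q_0+\beta_1q_1),\qquad
c_2=-\omega q_0-2\gamma-\gamma c_1,\qquad
c_3=-\omega q_1-2\gamma-\gamma c_1 .
\]
Here $|c_1|\le2\omega/s\le2/\gamma$ and $|c_2|,|c_3|\le5$, so Lemma~\ref{lem:step}
applies to $\eta g$.

By construction $\beta_0\bar X_{ab}=s_*\bar X_{aa}$, and either $q_1=0$ or
$\beta_1\bar X_{ab}=s_*\bar X_{bb}$. Since $|s-s_*|\le\gamma$,
\[
\E\,g(\bar X)=(s_*-s)(q_0\bar X_{aa}+q_1\bar X_{bb})-2\gamma d(\bar X)
\le-\gamma d(\bar X).
\]
Also $\E c_1^2\le4/s$ and $f_1(\bar X)\le2s\,d(\bar X)$. Hence
$\E\sum_ic_i^2f_i(\bar X)\le33d(\bar X)$. The expected ratio in
Lemma~\ref{lem:step} is thus at most
$1-\eta\gamma d(\bar X)+33K\eta^2d(\bar X)/\theta=1$.
\end{proof}

\begin{theorem}\label{thm:planner}
Fix $H$. Let $h$ be the expected number of members of $H$ who appear in the
planner's rounds, and let $t_H$ be the expected number of those rounds that involve
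$H$. Then, summing over the planner's rounds,
\[
\E\sum\Bigl[\ind_{a,b\in H}(\beta_0q_0+\beta_1q_1)
-\omega(q_0\ind_{a\in H}+q_1\ind_{b\in H})\Bigr]
=O\Bigl(\frac{\Lambda(h)}{\gamma\theta}+\gamma t_H\Bigr).
\]
\end{theorem}
\begin{proof}
The summand has the same conditional expectation as $g(X^H)+2\gamma d(X^H)$. So the
left side is at most $\E G(X^H)/\eta+4\gamma t_H$, where $G$ is the final
functional.

Let $H'$ be the set of members of $H$ who appear. Then $G(X^H)=G(X^{H'})$, and this
is zero if $H'$ is empty. Let $\pi=\Pr(H'\ne\emptyset)\le\min\{1,h\}$. By
Lemmas~\ref{lem:range} and~\ref{lem:super} and Jensen's inequality,
\[
\E G(X^H)\le\E\bigl[\ind_{H'\ne\emptyset}\ln\Phi(G)\bigr]+5\Lambda(h)
\le\pi\ln(12/\pi)+5\Lambda(h)\le8\Lambda(h).\qedhere
\]
\end{proof}

\emph{Running time.} In the polynomial version, each $\Psi_L$ is the maximum of an
explicit concave function over $\K$. The ellipsoid method finds a feasible point
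within $\xi$ of the maximum in time polynomial in the input size and $\ln(1/\xi)$.
By \eqref{eq:entry}, that point is within $2\sqrt\xi$ of the maximizer in every
entry. So in its $t$-th round the planner can use, in place of $\bar X$, a point of
$\K$ within $t^{-2}$ of it in every entry. The bound in Lemma~\ref{lem:step} is
affine with bounded coefficients, so the expected ratio in Lemma~\ref{lem:super}
becomes $1+O(t^{-2})$. The final $\E\Phi(G)$ is still $O(1)$, and only the constant
in Theorem~\ref{thm:planner} changes.

\section{Appendix: Protocols for the three settings}

\subsection{Reports}

The coin $\omega$ comes from the beacon, and honest users agree to interact exactly
when $\omega=1$. In that case each participant broadcasts a report. A missing,
repeated or out-of-range report is read as $0$. All honest users therefore keep
identical copies of the planner.

\begin{itemize}
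\item In collaborative filtering we play the one-sided game. An honest $a$ reports
what it earned, which is $0$ if its partner refused.
\item Under ex ante symmetry we play the two-sided game, and honest participants
report what they earned.
\item With transfers we play the two-sided game. After interacting, the two
participants announce their payoffs. An honest user whose partner announces a lower
payoff in $[-1,1]$ pays half the difference. It then reports its net earnings,
capped at $1$. Between honest users $q_0=q_1=(p_0+p_1)/2$.
\end{itemize}

Fix the private randomness of the dishonest users, and let $q_0,q_1$ be the reports
that would be made if $\omega=1$. They are determined before the coin is tossed. In
each setting an honest participant $i$ earns at least $\omega q_i$. Moreover,
$\beta$ depends only on the pair and the past, and conditioned on these,
\[
\E[\beta_0q_0+\beta_1q_1]=\E[p_0+p_1]\qquad\text{whenever }a,b\in H.
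\]
Thus Theorem~\ref{thm:planner} bounds the regret of $H$ in the rounds given to the
planner.

\subsection{Choosing the exploration rate}

Define $\gamma(k)=k^{-1/2}$ in the exponential version and
$\gamma(k)=\min\{k^{-1/3},N^{1/4}k^{-1/2}\}$ in the polynomial version. For $k\ge1$,
the choice $\gamma=\gamma(k)$ satisfies $\gamma^2\theta=1/k$. The bound of
Theorem~\ref{thm:planner} then reads
\begin{equation}\label{eq:tuned}
O\bigl(\gamma(k)\,(k\Lambda(h)+t_H)\bigr).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:poly} and~\ref{thm:exp}]
For part (b), give every round to one planner with rate $\gamma(k)$, and use
$h\le|H|$ and $t_H\le k|H|$ in \eqref{eq:tuned}.

For part (a), let $n_u$ be the number of rounds so far that involve $u$, including
the current one. A round has \emph{level} $j$ if
$2^j\le\min\{n_a,n_b\}<2^{j+1}$. Give the rounds of level $j$ to a separate planner
with rate $\gamma(2^j)$.

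Put $k=2T_H/N$. We show that $\Reg(H)=O(Nk\gamma(k))$, which is the claimed bound.
If $k<1$, this follows from $\Reg(H)\le4T_H$. So suppose $k\ge1$.

Level $j$ has at most $N2^j$ rounds, since each can be charged to a participant
whose count lies in $[2^j,2^{j+1})$. A user who appears at level $j$ has at least
$2^j$ rounds in total. So the parameters of this level satisfy
\[
h\le\min\{N,\,Nk/2^j\},\qquad t_H\le\min\{N2^j,\,Nk\}.
\]
If $2^j\le k$, then $\gamma(2^j)\le\gamma(k)(k/2^j)^{1/2}$, and by
\eqref{eq:tuned} the level contributes $O(Nk\gamma(k)(2^j/k)^{1/2})$. If $2^j>k$,
then $\gamma(2^j)\le\gamma(k)(k/2^j)^{1/3}$, and the level contributes
$O(Nk\gamma(k)(k/2^j)^{1/3}\ln(e2^j/k))$. Both series sum to $O(Nk\gamma(k))$.
\end{proof}

\section{Appendix: Lower bounds}

Our tests simulate the protocol with everyone following it, so its guarantee
applies to every set $H$. In particular it applies to the set $U$ of all
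participants who are not resources, for which $\OPT(U)=0$. An offer is
\emph{accepted} if the interaction takes place.

\subsection{Planted clique}

Take a graph on $2n$ vertices. Use a fixed half of them as $U$ and the other half as
resources. Let $\kappa=\lceil(2n)^{1/2-\epsilon}\rceil$ be the clique size.

\begin{lemma}\label{lem:pc}
Let $B,M\ge1$ be integers, polynomially bounded in $n$, with $B^2=o(M)$. Suppose
that whenever each user--resource pair is offered $M$ times, a polynomial time
protocol guarantees
\[
\Reg(U)=o(B\kappa^4),\qquad \Reg(H)=o(\kappa^2M/B)\quad\text{for all $H$ of size }\kappa .
\]
Then Conjecture~\ref{conj:pc} is false.
\end{lemma}
\begin{proof}
Let $\mu=1/(4B)$. Give a pair $e$ the sign $\sigma_e=1$ if it is an edge of the
graph and $\sigma_e=-1$ otherwise. Nature goes through the pairs in order and offers
each one $M$ times in a row. While $e$ is \emph{live}, the payoff is
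$(\xi-\mu/2)/2$, where $\xi=\pm1$ is a fresh coin with mean $\mu\sigma_e$. Let $z$
be the sum of $\xi$ over the accepted offers of $e$. Once $|z|=B$, the pair is
\emph{exhausted} and its remaining payoffs are $0$.

Condition on the location of the clique, if there is one. Call a pair \emph{fair} if
it is not inside the clique. Given the transcript and the signs of earlier pairs,
the sign of a fair pair has mean
\[
\hat\sigma_e=\tanh(z\operatorname{artanh}\mu),\qquad
|\hat\sigma_e|\le\frac{B\mu}{1-\mu^2}<\frac13 .
\]
So each accepted offer of a live fair pair has expected payoff at most $-\mu/12$.

Let $V$ be the number of exhausted pairs, and let
$V_0=\lfloor10^{-6}\kappa^4\rfloor$. Let $Y$ be the sum of $\sigma_e-\hat\sigma_e$
over the first $V_0$ exhausted pairs, with $\hat\sigma_e$ evaluated at the final
$z$. The test answers ``planted'' if $V>V_0$ or $Y>\kappa^2/40$. The fair pairs
contribute to $Y$ a martingale with variance at most $4V_0$. By Chebyshev's
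inequality this contribution exceeds $\kappa^2/40$ in absolute value with
probability less than $0.01$.

Suppose there is no clique. Then the expected number of accepted live offers is at
most $12\Reg(U)/\mu$. Each raises $z^2$ by at most $2$ in expectation, so
$B^2\E V\le24\Reg(U)/\mu$. Thus $\E V=o(\kappa^4)$, and the test errs with
probability at most $0.01+o(1)$.

Suppose $H$ is a planted clique. Let $V'$ be the number of pairs inside $H$ that are
never exhausted. A live offer inside $H$ has mean $\mu/4$, so
$\E\,\OPT(H)\ge(\mu M/4)\E V'$. The fair pairs give $H$ nonpositive expected
earnings, and each pair inside $H$ gives at most $B/2$. Hence
\[
\E V'\le\frac{16B}{M}\Bigl(\Reg(H)+\frac{\kappa^2B}2\Bigr)=o(\kappa^2).
\]
With probability $1-o(1)$ there are at least $\kappa^2/5$ pairs inside $H$, and at
least $\kappa^2/6$ of them are exhausted. If $V\le V_0$, these contribute at least
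$\kappa^2/9$ to $Y$. Again the test errs with probability at most $0.01+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
For (a), take $N=\lceil(2n)^{\max\{1,3/(2c)\}}\rceil$ and leave any extra users
idle. Let $M=\lfloor k/n\rfloor$, so that nobody has more than $k$ rounds and
$M=\Omega(\sqrt n)$. Let $B=\lceil(M/\sqrt n)^{1/2}\rceil$.

If $c<3/2$, then $k^{2/3}=\Theta(n)$. If $c\ge3/2$, then
$N^{1/4}k^{1/2}=\Theta(nB)$. In either case the supposed guarantee gives
$\Reg(H)=O(|H|n^{1-\delta}B)$. Since $M/B=\Theta(\sqrt n\,B)$, the hypotheses of
Lemma~\ref{lem:pc} hold for any small $\epsilon<\delta/4$.

For (b), take $N=2n$, $B=1$ and $M=\lceil n^{1/\sqrt2}\rceil$. Then
$\Reg(U)=O(n(nM)^\nu)$, and $\Reg(H)=O(n(\kappa M)^\nu)$ when $|H|=\kappa$. The
lemma applies for small $\epsilon$ provided that $(1+1/\sqrt2)\nu<1$ and
$(1/2+1/\sqrt2)\nu<1/\sqrt2$. Both conditions say that $\nu<2-\sqrt2$.
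\end{proof}

\subsection{Planted constraint satisfaction}

A \emph{signed list} is a sequence of user--resource pairs, each with a sign. A
random signed list is \emph{fair} if its signs are uniform and independent of each
other and of the pairs. A list is \emph{$W$-planted} if some set $H$ contains at
least $W$ of its positive pairs and none of its negative pairs.

A protocol might accept all pairs inside $H$ and conceal this by accepting negative
pairs as well. We get around this by feeding the accepted pairs to a fresh copy of
the protocol, repeatedly.

\begin{lemma}\label{lem:cascade}
Suppose a polynomial time protocol guarantees $\Reg(H)=O(N^{1-\nu}T^\nu)$ for all
$H$, with $\nu<3/5$. Then for every large enough constant $r$ there is a polynomial
time test on lists of at most $r^3N$ pairs which, with probability at least $0.9$,
answers ``random'' on a fair list and ``planted'' on any $(rN/200)$-planted list.
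\end{lemma}
\begin{proof}
We only use horizons $T\ge N$, so we may assume $\nu\ge1/2$. Put $W=rN/200$ and
$D_j=r^3N2^{-j}$. Let $J=O(\ln r)$ be the least index with $D_J\le W/2$.

Stage $j=0,\dots,J-1$ receives a list of at most $D_j$ pairs, beginning with the
input, and runs a fresh copy of the protocol. Each pair in turn is offered
$M_j=\lceil100JD_j/W\rceil$ times. Up to and including its first acceptance, its
payoff is $1/2$ if its sign is positive and $-1$ otherwise. After that its payoff is
$0$. Rounds with payoff $0$ pad the stage to length $\lceil M_jD_j\rceil$. The first
$\lfloor D_{j+1}\rfloor$ accepted pairs are passed on, in order, to the next stage.
The stage \emph{overflows} if more pairs than this are accepted. The test answers
``planted'' if some stage overflows.

Let $R_j$ be the regret guarantee in stage $j$. Since $D_j/N\le r^3$,
\[
\frac{R_j}{D_j}=O\bigl(J^\nu r^{-\nu}(D_j/N)^{2\nu-1}\bigr)=O(Jr^{5\nu-3}).
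\]
So $R_j\le D_j/(100J)$ when $r$ is large.

Suppose the list is fair. By induction on $j$, whether a pair reaches stage $j$ and
is accepted there depends only on the pairs, the protocols' coins, and the signs of
earlier pairs. So each accepted pair costs $U$ exactly $1/4$ in expectation, and at
most $4R_j$ pairs are accepted in expectation. By Markov's inequality, the
probability of any overflow is at most $\sum_j8R_j/D_j\le0.08$.

Suppose $H$ shows that the list is $W$-planted. Let $F_j$ be the number of pairs
inside $H$ that reach stage $j$ and are never accepted there. In that stage
$\OPT(H)\ge M_jF_j/2$ and $p(H)\le D_j/2$. Hence
\[
\E F_j\le\frac{2R_j+D_j}{M_j}\le\frac W{50J}.
\]
If no stage overflows, then $\sum_jF_j\ge W-D_J\ge W/2$. This has probability at
most $0.04$.
\end{proof}

It remains to turn planted clauses into planted lists. Fix a large even $r$ and let
$m=r^2$. We first define a distribution on signs $y_i$ and $u_{ie}$, for $i\in[r]$
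and $e\in[m]$. Call $u_i=(u_{ie})_{e\in[m]}$ the $i$-th \emph{group}. The
distribution is a mixture of the following three components, with weights
proportional to $r$, $(r-1)(r-2)$ and $m-1$. In each component, the signs not
mentioned are uniform and independent.
\begin{enumerate}
\item Choose $i$ uniformly, and three independent uniform signs. Set $y_i$ to the
first sign, all other $y_j$ to the second, and all entries of $u_i$ to the third.
\item Choose $y$ uniformly among the vectors with sum zero.
\item Choose each group, independently, uniformly among the vectors with sum zero.
\end{enumerate}
Call an outcome \emph{good} if exactly one $y_i$ equals $1$ and all entries of the
corresponding group $u_i$ equal $1$. The three weights sum to at most $2r^2$, so
component 1 alone gives $\Pr(\text{good})\ge1/(16r)$.

\begin{lemma}\label{lem:moments}
The monomial $\prod_{i\in S}y_i\prod_{(i,e)\in A}u_{ie}$ has mean zero in each of
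these cases:
\begin{enumerate}
\item[(i)] $A$ meets some group in an odd number of entries;
\item[(ii)] $A=\emptyset$ and $1\le|S|\le3$;
\item[(iii)] $A$ consists of two entries of group $i$, and $|S\setminus\{i\}|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each component is invariant under negating $y$ and under negating any one group.
This settles (i) and every case with $|S|$ odd.

For (ii) with $|S|=2$, the means in the three components are $1-2/r$, $-1/(r-1)$
and $0$. These cancel under the mixture weights.

For (iii) with $S=\emptyset$, the means are $1/r$, $0$ and $-1/(m-1)$, which also
cancel. Finally let $S=\{i,j\}$. Components 2 and 3 have mean zero. In component 1,
either group $i$ is uniform, or $i$ is the chosen index and $y_i$ is an independent
uniform sign. The mean is zero in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpv}]
Let $\ell=2^m$ and $w=7\ell/8$. A clause consists of disjoint blocks of literals.
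For each $i\in[r]$ there is a \emph{type block} $\tau^i$ of length $\ell$, indexed
by $x\in\{0,1\}^m$. For each $(i,e)$ there is an \emph{item block} $v^{ie}$ of
length $w$. In terms of the values of the literals, define
\begin{equation}\label{eq:parities}
y_i=\prod_x\tau^i_x,\qquad
u_{ie}=\prod_{x:\,x_e=1}\tau^i_x\ \prod_{j=1}^wv^{ie}_j .
\end{equation}
These parities are linearly independent. To sample from $Q$, draw $(y,u)$ from the
mixture above and then choose the values uniformly subject to \eqref{eq:parities}.

\emph{The low moments of $Q$ vanish.} A product of coordinates has mean zero unless
it is one of the monomials $\prod_{i\in S}y_i\prod_{(i,e)\in A}u_{ie}$. A
nonconstant affine function on $\mathbb F_2^m$ is balanced, so this monomial
involves exactly
\[
w|A|+\frac\ell2\,\#\{i: A\text{ meets group }i\}
+\ell\,\#\{i\in S: A\text{ misses group }i\}
\]
coordinates. If $|A|\ge4$, this is at least $4\ell$. If $|A|\le3$, a nonconstant
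monomial with fewer than $4\ell$ coordinates falls under Lemma~\ref{lem:moments}. So
Conjecture~\ref{conj:fpv} applies with $t=4\ell$, and says that
$\widetilde\Omega(n^{2\ell})$ clauses are needed.

\emph{From clauses to a list.} Create a resource for each triple $(e,\tau,v)$,
where $e\in[m]$ and $\tau,v$ are tuples of $\ell$ and $w$ literals. There are
$N_0=m(2n)^{\ell+w}=O(n^{15\ell/8})$ resources. Draw $N_0$ clauses and make each one
a user, so that $N=2N_0$. For each clause and each $(i,e)$, toss a fresh uniform
sign $\sigma$. List the pair formed by the clause and the resource $(e,\tau^i,v)$,
with sign $\sigma$. Here $v$ is $v^{ie}$, with its first literal negated if
$\sigma=-1$. The list has $rmN_0\le r^3N$ pairs.

If the clauses are uniform, then the polarities of their literals are uniform and
independent. The listed pairs are then independent of the signs, so the list is
fair.

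Suppose the clauses are planted for some assignment. Let $H$ consist of the clauses
whose outcome $(y,u)$ is good, together with the resources $(e,\tau,v)$ for which
both products in \eqref{eq:parities}, evaluated on $\tau$ and $v$, equal $1$. For
the resource listed at position $(i,e)$ of a clause, these products are $y_i$ and
$\sigma u_{ie}$. So for a good clause, the pair at $(i,e)$ lies inside $H$ exactly
when $i$ is the unique index with $y_i=1$ and $\sigma=1$. In particular, every pair
inside $H$ is positive.

Allowing for the noise, each clause is good with probability at least $1/(32r)$,
independently, and a good clause contributes $m/2$ such pairs on average. The
expected total is at least $N_0r/64=rN/128$. By Chebyshev's inequality the list is
$(rN/200)$-planted with probability $1-o(1)$.

A protocol with $\nu<3/5$ would therefore, by Lemma~\ref{lem:cascade}, distinguish
the two cases in polynomial time using $O(n^{15\ell/8})$ clauses. This contradicts
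Conjecture~\ref{conj:fpv}.
\end{proof}

\section{Appendix: Open questions}

\begin{description}
\item[The aggregate exponent:] Under Conjecture~\ref{conj:fpv}, the infimum of the
exponents $\nu$ for which regret $O(N^{1-\nu}T^\nu)$ is achievable in polynomial
time lies in $[3/5,2/3]$. What is its value?
\item[Logarithmic factors:] The instances in Theorem~\ref{thm:fpv} have constant
$T/N$, so that theorem does not exclude regret $\sqrt{NT}\,\mathrm{polylog}\,N$.
Theorem~\ref{thm:pc}(b) does exclude $\sqrt{NT_H}\,\mathrm{polylog}\,N$.
\item[Oblivious nature:] If all payoffs are fixed in advance, a protocol can explore
a small group of users intensively without changing what it observes. Our
reductions do not cover this case, and it may allow better efficient protocols.
\end{description}

\end{document}
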